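\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[3]

\begin{document}

\title{The Decay Threshold for the Discreteness of Non-Scattering Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$, and let $V\in L^\infty(\R^n)$ be a real potential which, outside a ball, is positive and comparable to $e^{-|x|^p}$. We prove that the non-scattering energies of $V$ form a discrete set if $p\ge4/3$, and that for every $p<4/3$ they can fill an interval. Intervals also occur for everywhere positive potentials with power decay. The results hold for both Schr\"odinger and Helmholtz scattering.
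\end{abstract}

\section{Introduction}

\subsection{Non-scattering energies}

Let $V$ be a real short-range potential in $\R^n$. A number $\lambda>0$ is a non-scattering energy of $V$ if some non-zero incident wave $w$ produces no far field. In other words, there are non-zero $v,w\in B_2^\ast$ such that
\begin{equation}\label{ns}
(-\Delta+V-\lambda)\,v=0,\qquad(-\Delta-\lambda)\,w=0,\qquad v-w\in\mathring B_2^\ast.
\end{equation}
The dimension of the space of solutions is the multiplicity of $\lambda$. Here $u\in B^\ast$ means that $R^{-1}\int_{|x|<R}|u|^2$ is bounded for $R>1$, and $u\in\mathring B^\ast$ means that it tends to zero as $R\to\infty$. The subscript $2$ imposes the same condition on the derivatives of order at most two. The admissible $w$ are the Herglotz waves with densities in $L^2(S^{n-1})$, and only the zero wave lies in $\mathring B^\ast$; see \cite{AH}.

\subsection{Interior transmission eigenvalues}

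For compactly supported $V$, Rellich's lemma turns (\ref{ns}) into a boundary value problem in a domain $\Omega$ carrying $V$. This is the interior transmission problem of Kirsch \cite{Kirsch} and of Colton and Monk \cite{CM}. Its eigenvalues, and hence the non-scattering energies, are discrete when $V$ has one sign and is bounded away from zero near $\partial\Omega$. Discreteness matters in inverse scattering because sampling methods can fail at these energies.

\subsection{The question behind this work}

Vesalainen \cite{V1} proposed to regard non-scattering energies as the transmission eigenvalues of $\Omega=\R^n$, and to develop the theory without compact supports. The first thing to decide is whether a sign condition at infinity can replace the sign condition at the boundary. Does a potential with a positive, regularly decaying tail have a discrete set of non-scattering energies?

We show that the answer depends on the rate of decay, and we find the critical rate. One might expect it to be exponential, since exponential decay makes the scattering matrix analytic in the energy. In fact it is $e^{-|x|^{4/3}}$.

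\subsection{Earlier work}

In bounded domains, discreteness goes back to Colton, Kirsch and P\"aiv\"arinta \cite{CKP}. Sylvester \cite{Syl} showed that the sign matters only near the boundary, and Serov and Sylvester \cite{SS} treated potentials vanishing there like a power of the distance. The survey \cite{CV} describes the present state of this theory.

In unbounded domains, Vesalainen \cite{V1} proved the discreteness of the real transmission eigenvalues for positive $V\asymp\jb x^{-\alpha}$, $\alpha>3$, assuming that $H_0^2(\Omega)$ embeds compactly into $L^2(\Omega)$. In \cite{V2} he obtained the discreteness of non-scattering energies for certain polynomially and exponentially decaying potentials carried by such thin domains in a half-space, and he left super-exponential decay open. We know of no earlier general discreteness theorem for potentials that are positive in a full neighbourhood of infinity. Potentials with suitable corners have no non-scattering energies at all \cite{BPS,PSV}, while the transparent potentials of \cite{GN} scatter nothing at one fixed energy.

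Several of our tools are borrowed. The exponent $4/3$ is the one found by Meshkov \cite{Me} in the Landis problem, and our Carleman estimate is a standard one of the same kind. The Fourier division in Lemma~\ref{rellich} follows \cite{PSU,V2}, and the treatment of sign changes follows the idea of \cite{Syl}. The main counterexample uses a series of simple fractions which vanishes on an interval. Such non-uniqueness goes back to Wolff \cite{Wo} and Denjoy \cite{De}, and we construct our series with Dyn'kin's pseudoanalytic extension \cite{Dy}. The radial examples use resonant oscillations of Wigner--von Neumann type.

\subsection{Notation}

We write $A\ll B$ or $A=O(B)$ for $|A|\le C|B|$, and $A\asymp B$ for $A\ll B\ll A$. The letters $c$ and $C$ denote positive constants which may change from line to line. Also, $r=|x|$, $\jb x=(1+|x|^2)^{1/2}$, $\nu=n/2-1$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. The facts we use about Bessel functions are in \cite{Wa}.

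\section{The main theorems}

Throughout, $n\ge2$. A discrete set means one with no finite accumulation point.

\begin{theorem}\label{main}
Let $p>0$, and consider the real potentials $V\in L^\infty(\R^n)$ which satisfy $0<V\asymp e^{-|x|^p}$ outside some ball. All of them have a discrete set of non-scattering energies if and only if $p\ge4/3$.
\end{theorem}

This follows from three more precise statements.

\begin{theorem}\label{discrete}
Let $p\ge4/3$, and let $\psi\in C^\infty(\R^n)$ be real, with Hessian $\psi''\ge c\jb x^{p-2}$ and with $\partial^\mu\psi\ll\jb x^{p-|\mu|}$ for $|\mu|\le4$. Let $V\in L^\infty(\R^n)$ be real, and suppose that outside some ball $V$ has constant sign and $V\asymp e^{-2\psi}$. Then the non-scattering energies of $V$ form a discrete set and have finite multiplicities.
\end{theorem}

One may take $2\psi=|x|^p+O(1)$, by smoothing $|x|^p$ near the origin. Anisotropic Gaussians are also covered.

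\begin{theorem}\label{interval}
Let $1\le p<4/3$. There is a real $V\in C^\infty(\R^n)$ such that $e^{|x|^p}V(x)$ tends to a positive constant at infinity and every point of some open interval is a non-scattering energy of $V$.
\end{theorem}

\begin{theorem}\label{radial}
Let $W=\jb\cdot^{-\alpha}$ with $\alpha>1$, or $W=e^{-\jb\cdot^p}$ with $0<p<1$. There is a smooth, radial, everywhere positive potential $V\asymp W$ in $\R^n$ whose non-scattering energies contain an open interval.
\end{theorem}

In particular, the discreteness theorem of \cite{V1} does not extend to $\Omega=\R^n$. In Theorem~\ref{interval} we obtain positivity only outside a ball, and we do not know whether it can be had everywhere.

\section{Proof of Theorem~\ref{discrete}}

\subsection{A weighted inequality}

Put $L_\lambda=e^\psi(-\Delta-\lambda)e^{-\psi}$. Let $\mathcal D\subset L^2$ be the closure of $C_{\rm c}^\infty(\R^n)$ in the norm $(\|L_0f\|^2+\|f\|^2)^{1/2}$.

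\begin{lemma}\label{carleman}
The embedding $\mathcal D\to L^2_{\rm loc}$ is compact, and $\|f\|_{\mathcal D}\ll_\lambda\|L_\lambda f\|$ for all real $\lambda$ and all $f\in\mathcal D$.
\end{lemma}

\begin{proof}
The symmetric part of $L_\lambda$ is $-\Delta-|\nabla\psi|^2-\lambda$, and the antisymmetric part is $2\nabla\psi\cdot\nabla+\Delta\psi$. Computing their commutator gives, for test functions,
\[
\|L_\lambda f\|^2\ge\int4\psi''(\nabla f,\nabla\overline f)+\bigl(4\psi''(\nabla\psi,\nabla\psi)-\Delta^2\psi\bigr)|f|^2.
\]
For large $x$ we have $|\nabla\psi|\asymp|x|^{p-1}$. Hence, for some ball $B$,
\[
\|\jb x^{p/2-1}\nabla f\|+\|\jb x^{(3p-4)/2}f\|\ll\|L_\lambda f\|+\|f\|_{L^2(B)}.
\]
This proves the compactness. Since $p\ge4/3$, it also gives $\|f\|_{\mathcal D}\ll_\lambda\|L_\lambda f\|+\|f\|_{L^2(B)}$. The compact term can be dropped because $L_\lambda$ is injective: $-\Delta$ has no eigenfunctions in $L^2$.
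\end{proof}

\subsection{The decay of the scattered wave}

\begin{lemma}\label{rellich}
If $v$ and $w$ solve (\ref{ns}), then $e^\psi(v-w)\in\mathcal D$.
\end{lemma}

\begin{proof}
Let $u=v-w$ and $F=(-\Delta-\lambda)u=-Vv$, so that $e^{1.9\psi}F\in L^2$. Pair $F$ with a Herglotz wave cut off smoothly at radius $R$, integrate by parts, and let $R\to\infty$. Since $u\in\mathring B^\ast$, the limit is zero. Thus the entire function $\widehat F$ vanishes on the real sphere $\xi\cdot\xi=\lambda$, and hence on the connected complex quadric with the same equation. So $H=\widehat F/(\xi\cdot\xi-\lambda)$ is entire. The denominator is monic in $\xi_1$, and Jensen's formula gives Malgrange's inequality
\[
|H(\xi)|\le\frac1{2\pi}\int_0^{2\pi}|\widehat F(\xi_1+e^{i\theta},\xi_2,\dots,\xi_n)|\,d\theta.
\]
By the theorems of Plancherel and Paley--Wiener, $H=\widehat{u_1}$ with $\|e^{y\cdot x}u_1\|\le\|e^{y\cdot x+|x|}F\|$ for all $y\in\R^n$. The difference $u-u_1$ is a free wave in $\mathring B^\ast$, so $u=u_1$.

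Choose $y=1.5\nabla\psi(x_0)$. Convexity gives $y\cdot(x-x_0)\le1.5\psi(x)-1.5\psi(x_0)$, and therefore
\[
\|u\|_{L^2(B(x_0,1))}\ll e^{|y|-1.5\psi(x_0)}\ll e^{-1.4\psi(x_0)}.
\]
By interior elliptic estimates, $e^{1.2\psi}\partial^\mu u\in L^2$ for $|\mu|\le2$. Cutting off and mollifying now shows that $e^\psi u\in\mathcal D$.
\end{proof}

\subsection{A semi-Fredholm family}\label{pencil}

Let $a=e^{2\psi}V\in L^\infty$, and let $L_\lambda^t\colon L^2\to\mathcal D'$ be the transpose of $L_\lambda$. Define
\[
\mathcal T_\lambda\colon\mathcal D\times L^2\to L^2\times\mathcal D',\qquad
\mathcal T_\lambda(f,g)=(L_\lambda f+Vf+ag,\ L_\lambda^tg).
\]
This family is affine in $\lambda$. By Lemma~\ref{rellich}, a solution of (\ref{ns}) gives the element $(e^\psi(v-w),e^{-\psi}w)$ of its kernel.

Let $\lambda$ be real. Change $a$ in a ball $B$ to obtain a function $a_0\asymp1$ of constant sign. By Lemma~\ref{carleman} and the Lax--Milgram lemma, $L_\lambda^ta_0^{-1}L_\lambda\colon\mathcal D\to\mathcal D'$ is invertible. Hence so is $(f,g)\mapsto(L_\lambda f+a_0g,L_\lambda^tg)$. Interior ellipticity gives $\|g\|_{L^2(B)}\ll\|L_\lambda^tg\|_{\mathcal D'}+\|g\|_{H^{-1}(2B)}$. Consequently
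\[
\|f\|_{\mathcal D}+\|g\|\ll_\lambda\|\mathcal T_\lambda(f,g)\|_{L^2\times\mathcal D'}+\|Vf\|+\|g\|_{H^{-1}(2B)}.
\]
The last two terms are compact, so $\mathcal T_\lambda$ has closed range and finite-dimensional kernel. For an affine family, the dimension of the kernel is constant in a punctured complex neighbourhood of any such point \cite[Theorem~IV.5.31]{Kato}. It is thus constant on $\R$ outside a discrete set. It remains to show that it is zero for $\lambda=-t^2$ and all large $t$.

Let $(f,g)$ be in that kernel, and put $u=e^{-\psi}f$ and $w=e^\psi g$. As $\Delta w=t^2w$, Caccioppoli's inequality gives $\|g\|_{L^2(B')}\ll_{B'}t^{-1}\|g\|$ for each ball $B'$. Therefore $|\int a|g|^2|\gg\|g\|^2$ and $\|Vw\|=o(\|g\|)$ as $t\to\infty$. The equation $(-\Delta+t^2+V)u=-Vw$ gives $\|u\|\ll\|Vw\|$. Pairing the first component of $\mathcal T_\lambda(f,g)$ with $\overline g$, we obtain
\[
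\|g\|^2\ll\int a|g|^2=-\int Vu\overline w\ll\|Vw\|^2=o(\|g\|^2).
\]
Thus $g=0$, and then $f=0$. This proves Theorem~\ref{discrete}.

\section{Proof of Theorem~\ref{interval}}\label{construction}

\subsection{The plan and the parameters}

We work with functions invariant under the orthogonal maps fixing the $x_1$-axis. Let $Y_l$ be a real zonal spherical harmonic of degree $l$, normalized in $L^2(S^{n-1})$. With $k=\sqrt\lambda$, put
\[
e_l=(kr)^{-\nu}J_{l+\nu}(kr)\,Y_l=b_l\,r^lj_l(r)\,Y_l,\qquad b_l=\frac{(k/2)^l}{2^\nu\,\Gamma(l+\nu+1)},
\]
so that $j_l(0)=1$. For $\lambda>0$ these are Herglotz waves.

Here is the reason for the threshold. The function $e^{-r^p}e_l^2$ is concentrated in a shell of radius $r\asymp l^{1/p}$ and thickness $r^{1-p/2}$. A unit change of $\lambda$ moves the shell by about $r^{3-2p}$, which is much more than its thickness exactly when $p<4/3$. In that case a faint ripple in a radial profile $U\asymp e^{-r^p}$ makes the moments $\int Ue_l^2$ oscillate rapidly in $\lambda$, and their complex zeros approach the real axis.

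Our potential will be essentially $\varepsilon(U+h)$, with $h$ small and non-radial. We reduce non-scattering to a scalar equation $d(\lambda)=0$, where $d$ has a pole near each zero of the moments. We then choose $h$ so that the residues make $d$ vanish on an interval.

Fix
\[
\beta=\tfrac2p-1\in\left]\tfrac12,1\right],\qquad0<\gamma<\min\bigl(\beta-\tfrac12,10^{-3}\bigr),\qquad\tau=10^{-3}.
\]
We shall choose, in this order, a small $\delta$, a large $K$, a large $N$ and a small $\varepsilon$. Constants depend only on $n$, $p$ and $\gamma$ unless a subscript says otherwise. The symbol $o(1)$ refers to $N\to\infty$, and $o_\varepsilon(1)$ to $\varepsilon\to0$ with $N$ fixed. Both are uniform in the other variables. Put
\[
L=N^{1-\gamma/2},\quad D=\lceil N^{1-\gamma/4}\rceil,\quad\eta=\exp(-N^{1-\gamma/5}),\quad\omega_l=l^\gamma\min(1,l/N)^{2-\gamma}.
\]
Then $\omega_L=1$, $\omega_l/l^\gamma$ is non-decreasing, and $\omega_l/l^2$ is non-increasing. Let $\DD_j$ be the disc $|\lambda-1|<j\delta$. We call $f$ symmetric if $f(\overline\lambda)=\overline{f(\lambda)}$.

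\subsection{A radial profile}

Writing $Z=z+N$, we define
\begin{gather*}
M(z)=(\tau N)^z(Z/N)^{\beta z+n/p-n+1/2},\qquad\Theta(z)=N^\gamma(Z/N)^{1-\beta+\gamma},\\
m_\pm(z)=Z^{-K}e^{\pm i\Theta(z)},\qquad m=1+m_++m_-,\\
U(r)=\frac{2\sqrt\pi}{2\pi i}\int\frac{\Gamma(z+n/2)\,\Gamma(z+n-1)}{\Gamma(z+(n-1)/2)}\,M(z)\,m(z)\,r^{-2z-n}\,dz.
\end{gather*}
The integral is taken over any vertical line in $\Re z>-n/2$, where the integrand decays exponentially. Thus $U$ is real and smooth for $r>0$, and $U\ll_Nr^{-1/2}$. We shall use the following bound, which comes from rotating the contour in Euler's integral:
\begin{equation}\label{gamma}
|\Gamma(x+iy)|\le\Gamma(x)\,(\cos\theta)^{-x}e^{-\theta|y|}\qquad(x>0,\ 0\le\theta<\pi/2).
\end{equation}

\begin{lemma}\label{profile}
We have $U(r)\sim C_Ne^{-c_Nr^p}$ as $r\to\infty$, where $C_N,c_N>0$. If $p=1$, then $c_N>30$.
\end{lemma}

\begin{proof}
Put $z'=(2z+n)/p$. Since $1+\beta=2/p$, Stirling's formula shows that for $\Re z\ge1$ the integrand is a positive constant times
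\[
\Gamma(z')\,(c_Nr^p)^{-z'}\bigl(1+O_N(1/|z|)\bigr)\,m(z).
\]
When $p=1$, it gives $c_N^2=4/(e\tau)$. The main term is the Mellin integral of $e^{-c_Nr^p}$. To bound the rest, integrate over $\Re z'=x=c_Nr^p$. On this line $\Theta'\ll_Nx^{\gamma-\beta}$. \emph{Since $\beta-\gamma>1/2$}, we have $m_\pm\ll x^{-1}\exp(|\Im z'|/(2\sqrt x))$ for large $x$. By (\ref{gamma}) with $\theta=x^{-1/2}$, the error is $\ll_Nx^{-1/2}\Gamma(x)x^{-x}\ll x^{-1}e^{-x}$.
\end{proof}

\subsection{The moments of the profile}

For $(1-n)/2<\Re z<l$ and $\lambda>0$, the Weber--Schafheitlin formula reads
\[
\int_{\R^n}r^{-2z-n}e_l^2=\frac{\Gamma(z+(n-1)/2)\,\Gamma(l-z)\,\lambda^z}{2\sqrt\pi\,\Gamma(z+n/2)\,\Gamma(z+l+n-1)}.
\]
Hence, for real $\lambda$ and then by continuation for $\lambda\in\DD_5$,
\begin{equation}\label{mellin}
a_l(\lambda):=\int_{\R^n}Ue_l^2=\frac1{2\pi i}\int\frac{\Gamma(l-z)\,\Gamma(z+n-1)}{\Gamma(z+l+n-1)}\,\lambda^zM(z)\,m(z)\,dz,
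\end{equation}
over any vertical line in $1-n<\Re z<\Re l$. The last integral also makes sense for non-integral and complex $l$. Let $a_l^0$ be the same integral with $m$ replaced by $1$.

\begin{lemma}\label{moments}
In $\DD_5$ we have $a_0\ll e^{-cN}$, and
\[
N^{-n}C^{-l}l^{-l/2}\le|a_l^0|\le C^l,\qquad a_l^0(\lambda)\gg e^{-C\delta l}a_l^0(1)\qquad(l=1,2,\dots).
\]
For integers $1\le l<L$ we have $a_l=(1+o(1))\,a_l^0$. For real $l\ge L$,
\[
a_l(\lambda)/a_l^0(\lambda)=1+e^{S_l(\lambda)}+\overline{e^{S_l(\overline\lambda)}},
\]
where $S_l$ is holomorphic in $\DD_5$ and has the following properties.
\begin{enumerate}
\item[(a)] $iS_l'=\Omega_l\,(1+O(\delta))$ for a positive number $\Omega_l\asymp\omega_l$.
\item[(b)] $\frac12K\log l\le-\Re S_l\le2K\log l$ on the real axis.
\item[(c)] $\partial_l\Re S_l\ll(K+\omega_l)/l$ everywhere, and $\partial_l\Re S_l\ge1/l$ wherever $|\Re S_l|\le1$.
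\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\log M)'=\log t+O(1/|Z|)$, where
\[
t(z)=\tau N(Z/N)^\beta e^{\beta z/Z}.
\]
Note that $\Im\log t$ has the sign of $\Im z$ when $\Re Z>0$.

\emph{Small degrees.} Let $l\le C_1\sqrt N$ be an integer, where the constant $C_1$ is fixed below. The quotient of gamma functions in (\ref{mellin}) equals
\[
\Gamma(-z)\prod_{0\le j<l}\frac{j-z}{z+n-1+j}.
\]
Move the contour to $\Re z=-\tau N/10$. There the product is bounded, $M(z)\ll M(\Re z)\jb{\Im z}$, and $m\ll e^{o(1)|\Im z|}$. By (\ref{gamma}) with $\theta=1/2$, the new integral is $\ll e^{-cN}$. This proves the bound for $a_0$. For $l\ge1$ the residues contribute
\[
\sum_{0\le j<l}\frac{(-1)^j\,\Gamma(l+n-1+j)}{j!\,\Gamma(l-j)}\,\frac{e^{O((j+1)^2/N)}}{(\lambda\tau N)^{n-1+j}}
=\frac{\Gamma(l+n-1)}{\Gamma(l)}\,\frac{e^{-l^2/(\lambda\tau N)}+o(1)}{(\lambda\tau N)^{n-1}},
\]
by dominated convergence. This holds for both $a_l$ and $a_l^0$, and proves the claims for these $l$.

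\emph{The saddle point.} Let $l\ge C_1\sqrt N$, and put
\[
\varphi(z)=\log\frac{\lambda\,z\,t(z)}{(l-z)(l+z)}.
\]
For real $l=l_0$ and $\lambda=1$, this has a single zero $z_0$ in $\left]0,l\right[$. At that point
\[
z\asymp\min(l,l^2/N),\quad s:=\min(z,l-z)\asymp zt/Z,\quad\varphi'\asymp1/s,\quad\Theta'\asymp Z^\gamma/t,
\]
and $Z^{1/2}\ll t\ll Z$. We can make $s$ as large as we wish by the choice of $C_1$. Comparing the arguments of the factors in $\varphi$ gives
\begin{equation}\label{descent}
\operatorname{sgn}(y)\,\Im\varphi(z_0+iy)\ge c\min(|y|/s,1).
\end{equation}

Now let $l$ and $\lambda$ be complex, with $|l/l_0-1|<\delta_0$ and $|\lambda-1|<\delta_0$ for a small constant $\delta_0$. Write $z=z_0l/l_0+\xi$, where $|\Re\xi|\le s/2$. For fixed $\xi$, each of $z$, $l-z$, $l+z$ and $Z$ is $1+O(\delta_0)$ times its value at $l=l_0$. So $\varphi$ changes by $O(\delta_0)$ throughout the strip. By Rouch\'e's theorem it has a zero $z(l,\lambda)$ with $\xi\ll\delta_0s$, holomorphic in $(l,\lambda)$. Inequality (\ref{descent}) persists on the vertical line through this zero; for small $|y|/s$ use Cauchy's estimate for the change in $\varphi'$.

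The logarithmic derivative of the integrand of $a_l^0$ is $\varphi+O(1/s)$. On this line the integrand, divided by its value at $z(l,\lambda)$, is therefore $\ll\exp(-c\min(y^2/s,|y|))$. Also $\varphi''\ll s^{-2}$. For large $C_1$, Laplace's method shows that $a_l^0$ is $\asymp\sqrt s$ times the value of the integrand at $z(l,\lambda)$.

The logarithm of that value has $\lambda$-derivative $O(l)$, which gives the comparison with $a_l^0(1)$. Stirling's formula and the equation $z_0t(z_0)=l^2-z_0^2$ give $|a_l^0|=(1-z_0/l)^le^{O(l)}$ for real $l$. Since $1-z_0/l\gg l^{-1/2}$, the two-sided bound follows.

\emph{The ripple.} On the same line, $\sqrt s\,(\log m_\pm)'\ll Z^{-1/5}$, with $Z$ evaluated at the saddle point. So inserting $m_\pm$ multiplies the integral by $m_\pm(z(l,\lambda))\,(1+O(Z^{-1/5}))$. This gives the formula for $a_l/a_l^0$, with
\[
S_l(\lambda)=-K\log Z+i\Theta(z)+O(Z^{-1/5}),\qquad z=z(l,\lambda).
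\]
The error is holomorphic in $(l,\lambda)$. Property (b) follows, since $Z\asymp\max(l,N)$. The function
\[
\Omega(l,\lambda)=-\partial_\lambda\Theta(z(l,\lambda))=\Theta'/(\lambda\varphi')
\]
is holomorphic and $\ll\omega_{l_0}$ in the polydisc. Its value $\Omega_l=\Omega(l,1)$ is $\asymp zZ^{\gamma-1}\asymp\omega_l$. Also $K\partial_\lambda\log Z\ll Ks/Z=o(\omega_l)$. Cauchy's estimates now give (a). For $l<L$ we have $\Im\Theta\ll\omega_l\le1$, so $e^{S_l}=o(1)$.

For (c), we first show that $l\,\partial_l\Omega_l\ge c\,\omega_l$. At the saddle point for $\lambda=1$, the number $\Omega_l$ is a constant multiple of $Z^\gamma/(Z^\beta\varphi')$, and
\[
Z^\beta\varphi'=Z^\beta/z+\beta Z^{\beta-1}+\beta NZ^{\beta-2}+2Z^\beta/t.
\]
The last three terms are non-increasing in $z$. Hence
\[
z\,\partial_z\log\Omega_l\ge\frac{\gamma z}Z+\frac N{Zz\varphi'}\ge c,
\]
because $z\varphi'\asymp1$ for $z\le N$. As $0<l\,\partial_lz\asymp z$, the claim follows. For $\lambda=x+iy$ we have $-\Im\Theta=\int_0^y\Re\Omega(l,x+iy')\,dy'$, and therefore
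\[
l\,\partial_l\Re S_l=y\,\bigl(l\,\partial_l\Omega_l+O(\delta\omega_l)\bigr)+O(K).
\]
Where $|\Re S_l|\le1$, properties (a) and (b) give $0<y\,\omega_l\asymp K\log l$. This proves (c).
\end{proof}

\subsection{A series of simple fractions}

Let $l\ge L$ be an integer. By (a) and (b), the function $1+e^{S_l}$ has $O(l^\gamma)$ zeros $\zeta$ in $\DD_4$. They are simple, at mutual distances $\gg l^{-\gamma}$, and at heights $\Im\zeta\ge cl^{-\gamma}$. We call the discs $|\lambda-\zeta|<l^{-3}$ and their mirror images the \emph{holes of level $l$}. Outside them, $1+e^{S_l}\gg l^{-3}$ in $\DD_3$. Let $\mathcal G$ be $\DD_3$ with all holes removed, and let $\mathcal Z_l$ be the set of zeros of level $l$ in $\DD_2$.

Fix $\lambda$ with $y=\Im\lambda>0$. As a function of real $l$, the quantity $\Re S_l(\lambda)$ is below $-1$ at $l=L$ and tends to $+\infty$. By (c) it has exactly one zero $l_\ast=l_\ast(\lambda)$, and
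\begin{equation}\label{lstar}
|\Re S_l(\lambda)|\ge\min\bigl(1,|\log(l/l_\ast)|\bigr),\qquad y\,\omega_{l_\ast}\asymp K\log l_\ast.
\end{equation}
In a closed hole of level $l$ in the upper half-plane, $\Re S_l\ll l^{\gamma-3}$, and so $l_\ast=l+o(1)$. Thus \emph{all the holes have disjoint closures}.

Suppose that for each $\zeta\in\mathcal Z_l$ we are given a point $\wt\zeta$ with $|\wt\zeta-\zeta|\le l^{-10}$. For coefficients with $\sum l^3|R_\zeta|<\infty$, put
\[
\Sigma_R(\lambda)=\sum_{l\ge L}\ \sum_{\zeta\in\mathcal Z_l}\biggl(\frac{R_\zeta}{\lambda-\wt\zeta}+\frac{\overline{R_\zeta}}{\lambda-\overline{\wt\zeta}}\biggr).
\]
We shall use the following remark twice. Let $f$ be symmetric, bounded and continuous on $\mathcal G$, and meromorphic in $\DD_2\setminus\R$ with the same principal parts as $\Sigma_R$. Then $f-\Sigma_R$ is holomorphic in all of $\DD_1$, and
\begin{equation}\label{ML}
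\sup_{\DD_1}|f-\Sigma_R|\le\sup_{\mathcal G}|f|+4\sum l^3|R_\zeta|.
\end{equation}
Indeed, the maximum principle in the holes gives both the bound and continuity at the real axis, and Morera's theorem applies.

Let $I=[1-\delta/8,1+\delta/8]$. For a polynomial $Q$, let $|Q|_\infty$ be the largest modulus of its coefficients.

\begin{lemma}\label{series}
Let $A$ be symmetric and holomorphic in $\DD_1$, with $|A|\le1$. There are a real polynomial $Q$ of degree less than $D$ and coefficients $R_\zeta$ such that
\[
A+Q+\Sigma_R=0\ \text{ on }I,\qquad|Q|_\infty\le C_\delta^D,\qquad0<|R_\zeta|\le2^{-D}l^{-4l}.
\]
Both $Q$ and each $R_\zeta$ depend continuously on $A$ and the family $(\wt\zeta)$, for the uniform norm and the product topology respectively.
\end{lemma}

\begin{proof}
In the upper half of $\DD_3$, define
\[
\Phi=\prod_{l\ge L}\biggl(\frac1{1+e^{-S_l}}\prod_{\zeta\in\mathcal Z_l}\frac{\lambda-\zeta}{\lambda-\wt\zeta}\biggr).
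\]
Extend $\Phi$ symmetrically, with the value $0$ on the real axis. On $\mathcal G$ the product of all the rational factors is $1+o(1)$. By (a), (b), (\ref{lstar}) and the monotonicity of $\omega_l/l^\gamma$, there is a constant $C_2$, independent of $K$, such that
\[
\Re S_l\le-\tfrac14K\log l\quad(l\le l_\ast/C_2),\qquad\Re S_l\ge K\log l\quad(l\ge C_2l_\ast).
\]
In the intermediate range each factor is $\ll l^3$ on $\mathcal G$. Also $l_\ast\ge2C_2L$, since $\omega_{l_\ast}\gg\log N$. So for large $K$ the factors with $l\le l_\ast/C_2$ dominate. For a lower bound we use $|e^{-S_l}|\le l^{2K}$. Together these give
\begin{equation}\label{Phi}
l_\ast^{-C_Kl_\ast}\le|\Phi|\le l_\ast^{-10l_\ast}\qquad\text{on }\mathcal G\cap\{y>0\}.
\end{equation}
In particular $\Phi$ is continuous on $\mathcal G$. It has no non-real zeros. At $\wt\zeta$ it has a simple pole, with residue of modulus at most $l^{-5l}$.

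A compactly supported function on $\R$ of Gevrey order $1+1/\varkappa$ has a $C^1$ extension, supported near its support, whose $\overline\partial$-derivative is $O(\exp(-c|y|^{-\varkappa}))$; see \cite{Dy}. We take $\varkappa$ large in terms of $\gamma$. Let $\chi$ be a symmetric extension of this kind, supported in $\DD_{1/4}$ and equal to $1$ on $I$. It does not depend on $N$.

From (\ref{lstar}) and $\omega_l\ge(l/L)^\gamma$ we get $l_\ast\log l_\ast\ll_K(Ly^{-1/\gamma})^{1+\gamma/100}$. Use (\ref{Phi}), the maximum principle for $1/\Phi$ in the holes, and the decay of $\overline\partial\chi$ when $|y|<L^{-\gamma^2/100}$. The result is
\[
|\overline\partial\chi/\Phi|\le\exp(N^{1-\gamma/3})=e^{o(D)}.
\]

Let $F$ be symmetric, bounded and holomorphic in $\DD_{1/4}$. Let $u$ be the Cauchy transform which solves $\overline\partial u=F\,\overline\partial\chi/\Phi$, so that $|u|\le e^{o(D)}\sup|F|$. The function
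\[
\Xi=\Phi\,(2^{-D}+u)-\chi F
\]
is meromorphic off the real axis and equals $-F$ on $I$. Its residue at $\wt\zeta$ is
\[
R_\zeta=\bigl(2^{-D}+u(\wt\zeta)\bigr)\operatorname{Res}_{\wt\zeta}\Phi.
\]
By (\ref{ML}), $H_F=\Xi-\Sigma_R$ is holomorphic in $\DD_1$. It is affine in $F$, with constant term $O(2^{-D})$ and linear part of norm at most $e^{o(D)}$.

Let $\Pi$ remove from a function the terms of degree less than $D$ in its Taylor series at $1$. Its norm from $H^\infty(\DD_1)$ to $H^\infty(\DD_{1/4})$ is $\ll4^{-D}$. The contraction principle therefore solves $F=\Pi(A-H_F)$, with $F\ll4^{-D}$. Then $|u|\le2^{-D-1}$, which gives both bounds for $R_\zeta$. Moreover, $F+H_F=A+Q$, where $-Q$ is the Taylor polynomial of $A-H_F$, and Cauchy's estimates bound $Q$. On $I$ we have $A+Q+\Sigma_R=F+\Xi=0$. All the products and sums converge uniformly in the data, so the dependence is continuous.
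\end{proof}

\subsection{The perturbations}

We use one perturbation to produce the polynomial, and one more for each pole.

We have $e_0^2=\sum_jc_j\lambda^jr^{2j}$ with $|c_j|=e^{O(j+1)}/j!^2$. Let $Q=\sum Q_j\lambda^j$ be real and of degree less than $D$. Let $h_Q$ be a fixed non-negative radial bump function supported in $1<r<2$, multiplied by the polynomial in $r^2$ of degree less than $2D$ for which $\int h_Qr^{2j}=Q_j/c_j$ for all $j<2D$. The coefficients of such a polynomial are at most $C^D$ times its $L^2$-norm on a fixed interval. So the inverse Gram matrix has norm at most $C^D$, and
\begin{equation}\label{direct}
|h_Q|\le C^DD!^2\,|Q|_\infty,\qquad\Bigl|\int h_Qe_0^2-Q(\lambda)\Bigr|\le D^{-D}|Q|_\infty\quad\text{in }\DD_4.
\end{equation}

Next, put $\alpha=20\gamma$, $q_l=l^{2\gamma}$ and $\rho_l=q_l^{10}=l^\alpha$. Fix $\chi_0\in C_{\rm c}^\infty(\left]-2,2\right[)$ with values in $[0,1]$ and equal to $1$ on $[-1,1]$. For $\zeta\in\mathcal Z_l$, define
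\begin{gather*}
\mathcal W_l(r)=\frac1{\sqrt\pi\,q_l}\,e^{-(r-\rho_l)^2/q_l^2}\,\chi_0\Bigl(\frac{r-\rho_l}{q_l^5}\Bigr),\\
h_\zeta=\eta\,e^{-l}\,(\rho_l/r)^{l+(n-1)/2}\,\mathcal W_l(r)\,e^{i\sqrt\zeta\,(r-\rho_l)}\,Y_l.
\end{gather*}
Then $|h_\zeta|\le\eta\,e^{-l+o(l)}$.

Let $\mathcal K$ be the set of pairs $(Q,(x_\zeta))$, where $Q$ is as above with $|Q|_\infty\le D^{D/2}\eta^2$, and the $x_\zeta$ are complex numbers with $|x_\zeta|\le1$. It is convex, and compact in the product topology. To a point of $\mathcal K$ we attach the smooth real potential
\[
V=\varepsilon\,(U_0+h),\qquad U_0=(1-\chi_0(r/\varepsilon))\,U,\qquad h=h_Q+2\Re\sum_\zeta x_\zeta h_\zeta.
\]
We have
\begin{equation}\label{hsize}
h\ll\eta\exp(-r^{20}),\qquad\varepsilon U_0=o_\varepsilon(1)\,e^{-30r},
\end{equation}
and $\exp(r^{20})\,h$ depends continuously on the point of $\mathcal K$ in the uniform norm. By Lemma~\ref{profile}, $V\sim\varepsilon C_Ne^{-c_Nr^p}$. A dilation will turn $c_N$ into $1$. So it suffices to find a point of $\mathcal K$ for which all $\lambda\in I$ are non-scattering energies.

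\subsection{Reduction to a scalar equation}

Let $G$ be convolution with the fundamental solution $-\frac14(k/(2\pi r))^\nu\,\mathsf Y_\nu(kr)$ of $-\Delta-\lambda$, where $\mathsf Y$ is the Bessel function of the second kind. The kernel is holomorphic in $\lambda$, real for real $\lambda$, locally integrable, and $\ll r^{(1-n)/2}e^{|\Im k|r}$ for $r\ge1$. Thus $G$ maps $e^{-r}L^2$ into $e^rL^2$, and for small $\varepsilon$ the inverses below are given by Neumann series. Consider the symmetric matrix
\[
T_{lm}(\lambda)=\int e_l\,(U_0+h)\,(1+GV)^{-1}e_m.
\]

Suppose that $\lambda\in I$ and $Tg=0$ for a non-zero sequence $g$ which decays faster than exponentially. Then $w=\sum g_me_m$ is a non-zero Herglotz wave, and $v=(1+GV)^{-1}w$ solves the perturbed equation. The zonal function $Vv$ is orthogonal to every $e_l$, so its Fourier transform vanishes on the sphere $|\xi|=k$. Hence $v-w=-GVv\in H^2\subset\mathring B_2^\ast$, and $\lambda$ is a non-scattering energy.

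Put $\wt e_l=(1+\varepsilon GU_0)^{-1}e_l=b_l\,r^l\,\wt\jmath_l(r)\,Y_l$. The resolvent identity gives
\[
T_{lm}=\wt a_l\,\delta_{lm}+B_{lm},\qquad\wt a_l=\int e_lU_0\wt e_l,\qquad B_{lm}=\int\wt e_l\,h\,(1+GV)^{-1}e_m.
\]

\begin{lemma}\label{born}
In $\DD_4$ we have $\wt\jmath_l=j_l+o_\varepsilon(1)\,e^{2r}$, $\wt a_0=a_0+o_\varepsilon(1)$, and
\[
\wt a_l=a_l+o_\varepsilon(1)\,e^{-l/2}a_l^0\quad(l\ge1),\qquad B_{lm}\ll\eta\,\varpi_l\varpi_m,\quad\text{where }\varpi_l=(l+1)^{-0.9l}.
\]
\end{lemma}

\begin{proof}
The assertions on $\wt\jmath_0$ and $\wt a_0$ follow from the bound for the kernel and (\ref{hsize}). For $l\ge1$ put $a=l+\nu$. On the radial factor, $G$ has the kernel $-\frac\pi2(rr')^{-\nu}J_a(kr_<)\,\mathsf Y_a(kr_>)$, where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $r'$. The integrals of Poisson and Hankel give
\[
|J_a(z)|\le\frac{|z/2|^ae^{|\Im z|}}{\Gamma(a+1)},\qquad\mathsf Y_a(z)\ll\Gamma(a)\,|2/z|^ae^{|z|+|\Im z|}\qquad(\Re z>0).
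\]
So the product of the Bessel functions is $\ll(r_</r_>)^ae^{2r_>}$. It follows that $\varepsilon GU_0$ has norm $o_\varepsilon(1)$ on radial factors normed by $\sup r^{-l}e^{-2r}|\cdot|$. As $|j_l|\le e^r$, this proves the first assertion. The resolvent identity and (\ref{hsize}) then give
\[
|B_{lm}|\le2\,\bigl\||h|^{1/2}\wt e_l\bigr\|\,\bigl\||h|^{1/2}\wt e_m\bigr\|\ll\eta\,\varpi_l\varpi_m.
\]

Let $\mu_l=b_l(1)^2\int_{\R^n}e^{-c_Nr^p}r^{2l}$, where $b_l(1)$ is the value at $\lambda=1$. For large $l$ most of this integral comes from $r\le l/10$. There $j_l^2\ge e^{-r^2/l}$ at $\lambda=1$, by the product formula for $J_a$. So $a_l(1)\gg_Ne^{-l/100}\mu_l$, and Lemma~\ref{moments} gives $a_l^0\gg_Ne^{-l/10}\mu_l$. On the other hand, $e^{4r}U^2\ll_Ne^{-1.8c_Nr^p}$ for $r\ge1$, and hence
\[
\wt a_l-\int U_0e_l^2\ll\varepsilon\,\|e^rU_0e_l\|^2\ll_N\varepsilon\,|\lambda|^l\,1.8^{-2l/p}\mu_l\ll\varepsilon\,e^{-0.7l}\mu_l.
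\]
Finally, replacing $U_0$ by $U$ in the integral costs $o_\varepsilon(1)\,b_l^2=o_\varepsilon(1)\,e^{-l}\mu_l$.
\end{proof}

For $l\ge L$ and $\Im\lambda\ge0$ we now have
\begin{equation}\label{pivot}
\wt a_l/a_l^0=1+e^{S_l}+O(l^{-K/2}).
\end{equation}
Therefore, for every $l\ge1$, we have $\wt a_l\gg N^{-n}C^{-l}l^{-l/2}$ in $\DD_3$ outside the holes of level $l$.

Let $\lambda\in\mathcal G$ and $g_0=1$. The equations $(Tg)_m=0$ for $m\ge1$ read $g_m=-(Bg)_m/\wt a_m$. This is a contraction in the norm $\sum\varpi_m|g_m|$, since $\eta\sum\varpi_m^2/|\wt a_m|\ll\eta N^n$. The solution satisfies
\begin{equation}\label{gm}
g_m\ll\eta\,N^nm^{-m/3}\qquad(m\ge1).
\end{equation}
We put $d(\lambda)=(Tg)_0$. \emph{Every zero of $d$ in $I$ is a non-scattering energy.} The function $d$ is symmetric, continuous on $\mathcal G$, and holomorphic in the interior. Since $a_0\ll e^{-cN}$, (\ref{direct}) gives, for small $\varepsilon$,
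\begin{equation}\label{dsize}
d=a_0+\int h_Qe_0^2+o_\varepsilon(1)+O(\eta^2N^n)=Q+O(\eta^2N^n)\qquad\text{on }\mathcal G.
\end{equation}

In the closed hole around $\zeta\in\mathcal Z_l$, we instead prescribe $g_0=1$ and $g_l=0$, and solve the equations with $m\ne0,l$. The bound (\ref{gm}) still holds. Eliminating these indices leaves a symmetric holomorphic $2\times2$ matrix. Its off-diagonal entry is
\begin{equation}\label{X}
X_\zeta=\int\wt e_l\,h\,v\ll\eta\,\varpi_l,\qquad\text{where }v=(1+GV)^{-1}\sum_mg_me_m,
\end{equation}
and its entry in position $(l,l)$ is $E_\zeta=\wt a_l+O(\eta\varpi_l^2)$. So $d$ continues into the hole as a holomorphic function minus $X_\zeta^2/E_\zeta$.

The function $E_\zeta$ also satisfies (\ref{pivot}) in place of $\wt a_l$. By Rouch\'e's theorem it has exactly one zero $\wt\zeta$ in the hole. This zero is simple, and $|\wt\zeta-\zeta|\le l^{-10}$. The residue of $d$ there is
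\begin{equation}\label{residue}
R_\zeta=-X_\zeta(\wt\zeta)^2/E_\zeta'(\wt\zeta).
\end{equation}
Integration over the boundary of the hole gives $R_\zeta\ll\eta^2N^nl^{-l}$ and $|E_\zeta'(\wt\zeta)|\le C^l$. By (\ref{ML}) and (\ref{dsize}),
\begin{equation}\label{decomposition}
d=A+Q+\Sigma_R,\qquad\text{with $A$ holomorphic in $\DD_1$ and }|A|\le\eta^2N^{n+1}.
\end{equation}
By uniform convergence, $A$ and each of $\wt\zeta$, $X_\zeta(\wt\zeta)$ and $E'_\zeta(\wt\zeta)$ depend continuously on the point of $\mathcal K$.

\subsection{Each parameter controls one residue}

\begin{lemma}\label{control}
For each $\zeta\in\mathcal Z_l$ there is a continuous function $\Lambda_\zeta$ on $\mathcal K$, with $|\Lambda_\zeta|\ge\eta\,l^{-l}$, such that
\[
\bigl|X_\zeta(\wt\zeta)/\Lambda_\zeta-x_\zeta\bigr|\le1/2.
\]
\end{lemma}

\begin{proof}
Take $\lambda=\wt\zeta$, and write $q=q_l$, $\rho=\rho_l$ and $\sigma=\Im k\ge1/q$.

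\emph{The angular components of $v$.} Let $P_m$ be the multiple of $Y_m$ which equals $1$ at the pole, so that $|P_m|\le1$. For $f=\sum f_m(r)P_m$, put
\[
\|f\|_\ast=\sum_me^{(1-\alpha/2)m}\sup_r\,\jb r^{(n-1)/2}e^{-\sigma r}|f_m(r)|.
\]
By the linearization formula for Gegenbauer polynomials, $P_jP_m$ is a convex combination of the $P_i$ with $|j-m|\le i\le j+m$. By the Funk--Hecke formula, the kernel of $G$ in each degree is dominated by the spherical mean of its modulus. The coefficients of $h$ satisfy $\sum_me^{(1-\alpha/2)m}\sup e^{5r}|h_m|\ll1$. Thus $GV$ has norm $o_\varepsilon(1)$ for $\|\cdot\|_\ast$. Also $\|e_m\|_\ast\le C^{m+1}$, by Poisson's bound for $r\le m$ and the recurrence relation for $r\ge m$. Now (\ref{gm}) shows that the function $v$ in (\ref{X}) satisfies
\begin{equation}\label{vsize}
\|v-e_0\|_\ast\le\eta^{1/2}.
\end{equation}

Put $y_m=r^{(n-1)/2}v_m$, and let $m\le q^3$. On $[\rho/2,2\rho]$, the function $y_m$ solves the free radial equation up to an error $O(e^{-10\rho})$. That equation has the solutions $e^{\mp ikr}(1+O(q^{-4}))$, given by Hankel functions, and these estimates hold in the complex disc $|r-\rho|\le\rho/2$. So $y_m$ is a combination of them up to $O(e^{-\rho})$. We bound the two coefficients by using (\ref{vsize}) near $r=\rho/2$. The coefficient of the decaying solution is $\ll e^{\sigma\rho}$, so this solution is negligible near $r=\rho$. For $|r-\rho|\le4q^5$ we obtain
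\begin{equation}\label{far}
\begin{gathered}
y_m=\kappa_m\,e^{-ikr}\,(1+O(q^{-4}))+O(e^{\sigma\rho-q^6}),\\
\kappa_m-\delta_{m0}\,\kappa\ll\eta^{1/2}e^{-(1-\alpha/2)m}+e^{-\rho}.
\end{gathered}
\end{equation}
Here the factor $1+O(q^{-4})$ is holomorphic in $r$, and $\kappa=\kappa(k)\asymp1$ is the corresponding coefficient of $e_0$.

\emph{The radial factor of $\wt e_l$.} For complex $|r|\le2\rho_{2l}$ we have $j_l=1+O(|r|^2/l)=1+o(1)$. For real $r$ in this range, the Wronskian identity gives
\[
(\wt\jmath_l/j_l)'(r)=j_l(r)^{-2}\int_0^r(r'/r)^{2l+n-1}\,\varepsilon U_0\,\wt\jmath_l\,j_l\,dr'=o_\varepsilon(1)\,(2^{-l}+e^{-10r}).
\]
So $\wt\jmath_l$ is bounded on $[0,2\rho_{2l}]$. On $[\rho/2,2\rho]$ it equals $j_l$ times a constant $1+o_\varepsilon(1)$, up to an error $O(e^{-\rho})$.

\emph{The terms of $X_\zeta$.} Define
\[
\Lambda_\zeta=\eta\,e^{-l}\,b_l\,\rho^{l+(n-1)/2}\,\kappa\,e^{-ik\rho}.
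\]
Then $|\Lambda_\zeta|\ge\eta\,(\rho/(Cl))^l\ge\eta\,l^{-l}$, and $h_Q$ contributes $O((C/\rho)^l)$ to $X_\zeta/\Lambda_\zeta$. For $\zeta'\in\mathcal Z_{l'}$, write $j=l'-l$, $q'=q_{l'}$ and $\rho'=\rho_{l'}$. The integral $\Lambda_\zeta^{-1}\int\wt e_l\,h_{\zeta'}\,v_mP_m$ equals $\int_{S^{n-1}}Y_lY_{l'}P_m$ multiplied by
\begin{equation}\label{term}
\kappa^{-1}e^{ik\rho}\,e^{-j}\,(\rho'/\rho)^{l+(n-1)/2}\int(\rho'/r)^j\,\wt\jmath_l\,y_m\,\mathcal W_{l'}\,e^{i\sqrt{\zeta'}(r-\rho')}\,dr.
\end{equation}
The angular integral has modulus at most $1$, vanishes unless $|j|\le m$, and equals $\delta_{ll'}$ for $m=0$. Since $(1+j/l)^{\alpha l}\le e^{\alpha j}$, we have, for $|j|\le m$,
\begin{equation}\label{prefactor}
e^{-j}\,(\rho'/\rho)^{l+(n-1)/2}\,e^{\sigma(\rho'-\rho)}\le e^{(1-\alpha+o(1))m}.
\end{equation}
Also $(\rho'/r)^j=e^{o(m)}$ on the support of $\mathcal W_{l'}$. The same formulas hold for $\overline{h_{\zeta'}}$, with $\sqrt{\zeta'}$ replaced by $-\overline{\sqrt{\zeta'}}$.

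Let $m>q^3$. By (\ref{vsize}) and (\ref{prefactor}), the expression (\ref{term}) is $\ll e^{-\alpha m/3+q'^2}\sup|\wt\jmath_l|$, with the supremum taken over the support of $\mathcal W_{l'}$. If $l'\le2l$, then $q'^2=o(m)$ and the supremum is bounded. If $l'>2l$, then $m\ge l'/2$ and the supremum is $\ll e^{3\rho'}$. In both cases the bound is $\ll e^{-\alpha m/4}$. For each $m$ there are $\ll m(l+m)^\gamma$ relevant points $\zeta'$, so these terms add up to $o(1)$.

Now let $m\le q^3$, and insert (\ref{far}) and the description of $\wt\jmath_l$ into (\ref{term}). The exponentially small errors add up to $o(1)$. What remains are integrals of the form
\[
\int\mathcal W_{l'}(r)\,e^{i\xi(r-\rho')}H(r)\,dr=(1+o(1))\,e^{-q'^2\xi^2/4}+O(e^{-q^6}),
\]
where $H$ is holomorphic and equal to $1+o(1)$ in $|r-\rho'|<3q^5$. The evaluation follows by translating the segment $|r-\rho'|\le q'^5$ by $iq'^2\xi/2$.

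For $\overline{h_{\zeta'}}$ we have $\xi=-\overline{\sqrt{\zeta'}}-k$ and $\Re\xi^2\ge3$, so the sum of these Gaussians over $\zeta'\in\mathcal Z_{l'}$ is $o(1)$. For $h_{\zeta'}$ we have $\xi=\sqrt{\zeta'}-k$, and by (a),
\[
\xi=\frac{i\,(S_{l'}(\zeta')-S_{l'}(\wt\zeta))}{2\Omega_{l'}}\,(1+O(\delta)).
\]
The numbers $S_{l'}(\zeta')$ are distinct odd multiples of $\pi i$. Moreover, $\Re S_{l'}(\wt\zeta)\ll l^{-1/2}$ by (c), and $q'/\Omega_{l'}\gg l^\gamma$. Therefore
\[
\sum_{\zeta'\in\mathcal Z_{l'}}\bigl|e^{-q'^2\xi^2/4}\bigr|\ll1.
\]
When $l'=l$, the term $\zeta'=\zeta$ is $1+o(1)$ and the others add up to $o(1)$. Thus $m=0$ contributes $x_\zeta+o(1)$. By (\ref{far}) and (\ref{prefactor}), the terms with $1\le m\le q^3$ contribute $\ll\eta^{1/2}\sum_mm\,e^{-\alpha m/3}+o(1)=o(1)$.
\end{proof}

\subsection{The fixed point}

Given $(Q,(x_\zeta))\in\mathcal K$, take $A$ and the points $\wt\zeta$ from (\ref{decomposition}). Apply Lemma~\ref{series} to $A/(\eta^2N^{n+1})$ and multiply back. This gives $Q^\ast$ and $R^\ast$ with
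\[
A+Q^\ast+\Sigma_{R^\ast}=0\ \text{ on }I,\qquad|Q^\ast|_\infty\le D^{D/2}\eta^2,\qquad0<|R_\zeta^\ast|\le\eta^2l^{-4l}.
\]
The function $-R_\zeta^\ast E_\zeta'(\wt\zeta)$ is continuous and has no zeros on the convex set $\mathcal K$. It therefore has a continuous square root $X_\zeta^\ast$, and $|X_\zeta^\ast|\le\eta\,C^ll^{-2l}\le|\Lambda_\zeta|/2$. By Lemma~\ref{control}, the formulas
\[
Q\longmapsto Q^\ast,\qquad x_\zeta\longmapsto x_\zeta+\bigl(X_\zeta^\ast-X_\zeta(\wt\zeta)\bigr)/\Lambda_\zeta
\]
define a continuous map of $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. There $Q=Q^\ast$ and $X_\zeta(\wt\zeta)=X_\zeta^\ast$, so $R=R^\ast$ by (\ref{residue}). Now (\ref{decomposition}) says that $d$ vanishes on $I$. This proves Theorem~\ref{interval}.

\section{Proof of Theorem~\ref{radial}}\label{radial-section}

\subsection{The radial equation}

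A radial solution has the form $v=r^{(1-n)/2}y(r)$. Put
\[
f=\sqrt{\pi kr/2}\,H^{(1)}_\nu(kr)=e^{ikr}m(kr).
\]
In a sector around the positive axis, $m(z)=m_\infty+O(1/|z|)$ for $|z|\ge1$, with $|m_\infty|=1$. For the real regular solution write $y=\Re(af)$ and $y'=\Re(af')$. The equation becomes
\begin{equation}\label{amplitude}
a'=-\frac i{2k}\,V\,\bigl(|f|^2a+\overline f^{\,2}\,\overline a\bigr).
\end{equation}
For $V\ll W$ the limit $a(\infty)$ exists and is non-zero. If it is real, then $v$ and $w=a(\infty)\,r^{(1-n)/2}\,\Re f$ solve (\ref{ns}) with $\lambda=k^2$.

Let $\varepsilon>0$ be small, and put $\theta=\frac\varepsilon2\int_0^\infty W(r)\,dr$. Take a smooth radial function with values in $[0,1]$, supported in $r<r_0$ and equal to $1$ for $r\le r_0-1$. Let $V_0$ be $t$ times this function, and consider $V=V_0$ and $k=1$. For $t=0$ we have $\arg a(r_0)=0$. For $t=1/2$, counting the zeros of $y$ gives $\arg a(r_0)=(2^{-1/2}-1)\,r_0+O(1)$, which is less than $-\pi$ for a fixed large $r_0$. So we can choose $t\in[0,1/2]$, and a real multiple of the regular solution, such that $a(r_0)=e^{i\theta}$.

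\subsection{A resonant tail}

Regard $W$ as an even function on $\R$. It satisfies $W*W\ll W$. For $F\in C_{\rm c}(\R)$ write $F(\kappa)=\int F^\sharp(x)\,e^{2i\kappa x}\,dx$. Choose a real cut-off $\chi$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, of Gevrey order close to $1$. If $H$ is holomorphic in $|\kappa|<3$, then $(\chi H)^\sharp$ and its derivative are $\ll W\sup|H|$.

Let $\mathcal F$ be the set of real continuous functions $F$ supported in $[-2,2]$ with $|F^\sharp|\le\varepsilon W/2$. It is convex, and compact in the uniform norm. Multiplying $F$ by a wider cut-off shows that also $(F^\sharp)'\ll\varepsilon W$. For $F\in\mathcal F$ and large $R$, put
\[
V=V_0+\frac1R\Bigl(\varepsilon W(r/R)+(1-\chi(r))\,\Re\bigl(m_\infty^{-2}F^\sharp(r/R)\,e^{-2ir}\bigr)\Bigr),\qquad k=1+\frac\kappa R.
\]
This potential is smooth, positive and $\asymp_{\varepsilon,R}W(r/R)$. We claim that
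\begin{equation}\label{averaging}
\chi\,\Im a(\infty)=-\tfrac18\chi F+\mathcal E(F),\qquad|\mathcal E(F)^\sharp|\le\bigl(C\varepsilon^2+o(1)\bigr)W,
\end{equation}
where $o(1)$ now refers to $R\to\infty$ and is uniform in $F$.

To prove this, solve (\ref{amplitude}) by iteration from $r_0$, using the variable $x=r/R$. The quantities $a(r_0)$, $1/k$, $m(kr)$ and their conjugates extend holomorphically to $|\kappa|<3$. There $a(r_0)=e^{i\theta}+O(1/R)$, and the others differ from their values at $\kappa=0$ by $O(1/R)$, uniformly in $r\ge r_0$.

The integrand of the $j$th iterate is an exponential $\exp(2i\kappa\sum\epsilon_ix_i)$, with $\epsilon_i\in\{0,\pm1\}$, multiplied by a holomorphic function of $\kappa$ bounded by $(C\varepsilon)^j\prod W(x_i)$, and summed over $2^j$ choices. After multiplication by $\chi$, the transform of this iterate is $\ll(C\varepsilon)^jW$, because $W*W\ll W$. So all the iterates with $j\ge2$ can be put into $\mathcal E$.

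In the first iterate we may, with an admissible error, replace $a(r_0)$, $1/k$ and $1-\chi(r)$ by $1$, replace $m(kr)$ by $m_\infty$, and integrate from $0$. The terms containing $e^{\pm2iRx}$ or $e^{\pm4iRx}$ then contribute $O(W/R)$ to the transform, by one integration by parts. The imaginary part of the remaining terms is
\[
-\frac\varepsilon2\int_0^\infty W-\frac14\,\Re\int_0^\infty F^\sharp(x)\,e^{2i\kappa x}\,dx=-\theta-\frac18F(\kappa).
\]
The constant cancels against $\Im e^{i\theta}=\theta+O(\varepsilon^3)$, and (\ref{averaging}) follows.

For small $\varepsilon$ and then large $R$, the continuous map $F\mapsto8\mathcal E(F)$ takes $\mathcal F$ into itself. Schauder's theorem gives a fixed point, and for it $\Im a(\infty)=0$ whenever $|\kappa|\le1$. The potential $R^2V(R\,\cdot)$ has the properties required in Theorem~\ref{radial}.

\section{Remarks on the Helmholtz case}

For the Helmholtz equation, $V$ is replaced by $\lambda V$ in (\ref{ns}). Suppose that the refractive index is positive, in the sense that $\operatorname{ess\,sup}V<1$. With this convention all four theorems remain true.

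In Section~\ref{pencil} one takes $g=\lambda e^{-\psi}w$, so that the first component of $\mathcal T_\lambda$ becomes $L_\lambda f+\lambda Vf+ag$. The family is still affine and semi-Fredholm. For $\lambda=-t^2$, put $w_1=e^\psi g$. The equation $(-\Delta+t^2(1-V))u=-Vw_1$ gives $t^2\|u\|\ll\|Vw_1\|$. Hence
\[
\int a|g|^2=t^2\int Vu\overline{w_1}\ll\|Vw_1\|^2=o(\|g\|^2),
\]
and the proof ends as before.

In Section~\ref{construction} one replaces $G$ by $\lambda G$, which affects none of the estimates. In Section~\ref{radial-section} the additional factor $k^2=1+O(1/R)$ is absorbed by the error term. The examples satisfy $\sup V<1$, and the final dilations do not change the values of a Helmholtz contrast.

\end{document}
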